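% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\magnification=1200
\NoBlackBoxes
\def\P{\Bbb P}
\def\O{\Cal O}

\centerline{\bf Counting with a Pencil of Degree Two:}
\centerline{\bf elliptic curves, cusps and linear genera}
\vskip.4in

Ran [R] gave five formulae for elliptic curves, cuspidal curves and linear genera of Severi varieties. Four of them are Chern class computations on the surface swept out by a one-parameter family of plane curves. We obtain the remaining one by releasing one more point and using the fact that a line bundle of degree 2 on an elliptic curve is generated by two sections.

We work over $\Bbb C$. Let $N_d^g$ be the number of irreducible plane curves of degree $d$ and geometric genus $g$ through $3d+g-1$ general points. Sums without indices run over $d_1+d_2=d$ with $d_1,d_2>0$.

\proclaim{Theorem} Let $d\ge3$ (for (2) and (4), $d\ge2$ suffices).

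(i) The numbers of elliptic curves satisfy
$$
N_d^1=\frac1{12}\binom d3N_d^0+\sum\frac{3d_1-2}9\,d_1d_2\binom{3d-1}{3d_1-1}N_{d_1}^0N_{d_2}^1.\tag1
$$
(ii) Let $K_d^g$ count the curves of degree $d$ and genus $g$ with one cusp through $3d+g-2$ general points. Then
$$
\align
K_d^0&=3N_d^0+\sum N_{d_1}^0N_{d_2}^0d_1d_2\left[(3d_2-2)\binom{3d-3}{3d_1-2}-\frac{3d}2\binom{3d-4}{3d_1-2}\right]\tag2\\
&=12N_d^0-6\sum N_{d_1}^0N_{d_2}^0d_1d_2\binom{3d-4}{3d_1-2},\\
K_d^1&=3N_d^1+\frac{(d-1)(d-2)(d-4)}8N_d^0+\sum(3d_1-2)d_1d_2\binom{3d-1}{3d_1-1}N_{d_1}^0N_{d_2}^1.\tag3
\endalign
$$
(iii) Let $g_d^g$ be the geometric genus of the curve cut on the Severi variety $V_d^g$ by $3d+g-2$ general point conditions. Then
$$
\align
2g_d^0-2&=K_d^0-\sum N_{d_1}^0N_{d_2}^0d_1d_2\binom{3d-4}{3d_1-2},\tag4\\
2g_d^1-2&=K_d^1-\frac92N_d^1+\frac{(d-1)(d-2)(3d-4)}{48}N_d^0\\
&\qquad+\sum\frac{3d_1-2}2d_1d_2\binom{3d-1}{3d_1-1}N_{d_1}^0N_{d_2}^1.\tag5
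\endalign
$$
\endproclaim

Formulae (2) and (5) correct the ones printed in the arXiv version of [R], which for $d=3$ give $K_3^0=-60$ and $2g_3^1-2=\frac12$. In (2) a sign, a binomial coefficient and a factor $d$ have changed, and in (5) the denominator 48 replaces 24. The genus in (iii) is the one computed in [R]. Sections by arbitrary general hyperplanes have a different genus, which we give in (19). Formula (1) was predicted in [EHX] and proved in [P3]. Other expressions for $K_d^0$ and $g_d^0$ are in [P1] and [P2].

\subheading{Acknowledgement} The computations on one-parameter families follow Ran [R] and Diaz--Harris [DH]. Vakil [V1] noticed that (1) is the vanishing of an intersection number on such a family. The plan of showing that the error in (1) obeys a homogeneous recursion comes from X. Liu's work [L] on the Virasoro conjecture. Double covers of $\P^1$ also underlie Pandharipande's construction [P3] of Getzler's relation.

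\subheading{\S1. Elliptics}

The proof of (1) in [P3] combines Getzler's relation on $\overline M_{1,4}$ [G], the splitting axiom for virtual classes and the WDVV equations. The formula also follows from the general Virasoro theorems of [DZ] and, as recently announced, [LW]. An elementary argument is proposed in [R], by evaluating one intersection number in two ways. However, once the coefficients of [R, (8)] are corrected, both evaluations equal $\frac2{3d-1}T(3d_1-1)-\frac12\epsilon_d$ in the notation below, so comparing them does not give (1). Vakil [V1, \S2.2] later recorded that no geometric proof was known. The proof below uses neither virtual classes, nor Getzler's relation, nor WDVV.

Let $g\le1$ and $n\ge3d-2$, and fix general points $A_1,\dots,A_n\in\P^2$. By a {\it map} we mean a stable map $f:(C;s_1,\dots,s_n)\to\P^2$ of genus $g$ and degree $d$, with $f(s_i)=A_i$, that is a limit of such maps with smooth source. For $g=1$, the {\it core} of $C$ is its smallest subcurve of arithmetic genus 1, and a {\it tail} is the genus 0 side of a separating node. We need three standard facts.

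(A) Irreducible plane curves of degree $a$ and genus $h$ move in dimension $3a+h-1$, and the general one is nodal. Outside codimension two, one whose normalization is not immersed has nodes and a single ordinary cusp [DH, \S1]. Hence a connected subcurve of $C$ of degree $a>0$ and arithmetic genus $h$ carries at most $3a+h-1$ marks, and $f$ is birational on the union of its noncontracted components. Irreducible curves through the maximal number of the $A_i$ are nodal, and two such curves through disjoint sets of points are transverse.

(B) If $g=0$ or the core is not contracted, then $H^1(f^*T_{\P^2})=0$, so the moduli space of stable maps is smooth over the deformation space of $C$. Apply generic smoothness to the evaluation morphism on each boundary stratum. It follows that near $f$ the maps form a smooth variety of dimension $3d+g-1-n$, on which the smoothing parameters of the nodes of $C$ are part of a coordinate system.

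(C) If the core is contracted, take the maximal connected contracted subcurve containing it. The branches attached to this subcurve have linearly dependent tangent vectors in $\P^2$ [V2, Lemma 5.9].

\smallskip
{\it One-parameter families.} Take $n=3d+g-2$. Let $B$ be the space of maps, $\pi:X\to B$ the universal curve and $f:X\to\P^2$ the universal map. No core is contracted: the image would be a rational curve through $3d-1$ points, hence immersed, against (C). So $B$ and $X$ are smooth, and $B$ is the normalization of the curve in (iii). As usual $2g_d^g-2$ means $\deg K_B$. Each fibre has at most one node and no contracted component. By (A), the singular fibres are immersed, with independent tangents at the node.

Write $F$ for a fibre, $L=f^*\O(1)$, $\omega=\omega_{X/B}$ and $\psi_i=\omega\cdot s_i=-s_i^2$. Then $L^2=N_d^g$ and $L\cdot s_i=0$.

The fibrewise differential $df$ is a section of $f^*T_{\P^2}\otimes\omega$. It vanishes simply at the $\delta$ nodes of the fibres, and otherwise only at cusps. On a smooth fibre $H^1(f^*T_{\P^2}(-2q))=0$ for every point $q$, so $df$ is transverse to zero on the universal curve over all maps with smooth source. By generic smoothness, its zeros at the cusps are simple and lie off the $s_i$. Taking $c_2$ gives
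$$
K_d^g+\delta=3N_d^g+3L\cdot\omega+\omega^2.\tag6
$$

Put $D=\omega+3L-\sum_is_i$. It has degree $g$ on fibres and degree 0 on the rational components of reducible fibres. So $\pi_*\O(D)$ is a line bundle, of degree $t$ say. The Jacobian of $f$ vanishes along the $s_i$, so it defines a section $J$ of $K_B\otimes\pi_*\O(D)$. This section is nonzero at a singular fibre, since $f$ is \'etale at the node.

At a smooth fibre, a generator $v$ of $T_bB=H^0(N_f(-\sum_is_i))$ gives $J(b)=df\wedge v$, which is nonzero if the fibre is immersed. If there is a cusp, $N_f$ has torsion, so $v$ is the torsion section and $J(b)=0$. Take coordinates $z$ on the fibre and $u$ on $B$, centred at the cusp. At the origin $f_z=0$, and $f_u$ is a nonzero multiple of $f_{zz}$. Thus $\partial_u(f_z\wedge f_u)$ is there a nonzero multiple of $f_{zu}\wedge f_{zz}$, which is nonzero because the zero of $df$ is simple. So $J$ vanishes simply, and
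$$
2g_d^g-2=K_d^g-t.\tag7
$$

Now let $g=1$, and write $X_d\to B_d$ when the degree matters. There are $\binom{d-1}2N_d^0$ irreducible singular fibres, so the Hodge bundle has degree $\lambda_d=\frac1{12}\binom{d-1}2N_d^0$. A reducible fibre has a tail of degree $d_1$ with $3d_1-1$ marks. The sum of a function $\phi(d_1)$ over these fibres is
$$
T(\phi)=\sum\phi(d_1)\,d_1d_2\binom{3d-1}{3d_1-1}N_{d_1}^0N_{d_2}^1.
$$
By Kodaira's formula, $\omega$ is numerically $\lambda_dF$ plus the sum of the tails. Hence
$$
\gathered
\delta=12\lambda_d+T(1),\qquad\omega^2=-T(1),\qquad L\cdot\omega=d\lambda_d+T(d_1),\\
\sum_i\psi_i=(3d-1)\lambda_d+T(3d_1-1).
\endgathered\tag8
$$
Substituting in (6) gives (3). Also $D^2=\omega^2+6L\cdot\omega+9N_d^1-3\sum_i\psi_i$, so
$$
\epsilon_d:=D^2-3\lambda_d=9N_d^1-3d\lambda_d-T(3d_1-2).\tag9
$$
Since $D\cdot\omega=\lambda_d$, Riemann--Roch gives $t=\lambda_d+\frac12(D^2-D\cdot\omega)=2\lambda_d+\frac12\epsilon_d$. With (7) and (9), this is (5).

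Formula (1) says that $\epsilon_d=0$. We prove this by induction, assuming $\epsilon_e=0$ for $3\le e<d$.

\smallskip
{\it The two-parameter family.} Take $g=1$ and $n=3d-2$. The maps form a proper Deligne--Mumford stack $S$ of dimension two, with universal curve $\pi:Y\to S$. We keep the symbols $L,\omega,s_i$, omit $\pi^*$, and intersect with rational coefficients. The Hodge class $\lambda$ satisfies $12\lambda=\Delta_0$, where $\Delta_0$ is the divisor of curves with a nonseparating node. This divisor is a fibre of $j:S\to\P^1$, so $\lambda^2=0$.

Call a map a {\it ghost} if its core is contracted. By (A), its image is either one rational curve or two immersed transverse ones. By (C), it must be one of the $K_d^0$ cuspidal curves, and $C$ is the normalization with an unmarked irreducible core attached at the cusp. Let $\Delta$ be the Cartier divisor of ghosts, cut out by the smoothing parameter of that node. Together with (B), this shows that every member of $S$ has at most two nodes, and only finitely many have two.

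A tail has degree $a>0$ and at most $3a-1$ marks, while the rest of the curve has at most $3(d-a)$ marks. So the tail has $3a-1$ or $3a-2$ marks. Let $R'$ and $R''$ be the Cartier divisors on $Y$ swept out by tails of these two kinds, pulled back from the versal deformations of the fibres. Kodaira's formula reads $\omega=\lambda+R'+R''$. Put
$$
H=\omega+3L-\sum_is_i+R''.\tag10
$$
The divisor swept out by a tail has degree $-1$ on that tail and degree 0 on any other tail of the fibre. So $H$ has degree 0 on every tail, hence on every component off the core, and it has degree 2 on the core.

The core is irreducible unless $C$ is a cycle of two components. If neither of these is contracted, $H$ has degree 1 on each. Otherwise one component $R_0$ is contracted and carries a single mark, and $H$ has degree $-1$ on $R_0$ and 3 on the other. Let $\nu$ be the number of such fibres with $s_1\in R_0$.

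In all cases $h^0(H|_C)=2$ and $h^1(H|_C)=0$. So $V=\pi_*\O(H)$ is a bundle of rank 2, and it generates $\O(H)$ except along the curves $R_0$.

The base scheme is reduced along $R_0$. Indeed, let $p_1,p_2$ be the two nodes and $I$ the ideal of $R_0$ in $Y$. By (B) the two smoothing parameters give $I/I^2=\O(p_1)\oplus\O(p_2)$, so $H\otimes I/I^2$ is trivial. The map $H^0(H|_C)\to H^0(H\otimes I/I^2)=\Bbb C^2$ takes the derivatives at $p_1,p_2$ along the other component. It is bijective because $\O_{\P^1}(3)(-2p_1-2p_2)$ has no sections.

Put $c=c_1(V)$. The second Chern class of $V^*\otimes\O(H)$ is therefore
$$
H^2-cH+c_2(V)=\sum_{R_0}[R_0].
$$
Push this forward, and also multiply it by $M=L-ds_1$, which has degree 0 on fibres. We get
$$
\pi_*(H^2)=2c,\qquad M\cdot H\cdot(c-H)=d\nu.\tag11
$$

\smallskip
{\it The induction.} Put $P=c-H-2\lambda$, and write $\equiv$ for numerical equivalence. We claim that
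$$
P\cdot L^2=\tfrac12\epsilon_d,\qquad P\equiv0\ \text{ on }R',\qquad P\equiv-\lambda\ \text{ on }R''.\tag12
$$
Let $\Gamma$ be the normalization of an irreducible curve in $R'$ or $R''$. If this curve lies in a fibre, $P$ and $\lambda$ both have degree 0 on it. Otherwise the family over $\Gamma$ consists of a family of tails, glued along a section $q$ to a generically smooth family $Z\to\Gamma$ of genus 1 and degree $e<d$. On the family of tails $H$ is pulled back from $\Gamma$. So $H\cdot\Gamma=H\cdot q$ and $2c\cdot\Gamma=(H|_Z)^2$.

Contract the components off the cores in $Z$, obtaining $\bar Z$. Then $H$ descends to $\bar Z$, and there $q^2=-\lambda\cdot\Gamma$. Hence
$$
2P\cdot\Gamma=(H-q)^2_{\bar Z}-3\lambda\cdot\Gamma.\tag13
$$
Away from the contracted components, (10) shows that $H-q$ equals $\omega_{Z/\Gamma}+3L-\sum_{s_i\subset Z}s_i$ for tails of the first kind. For the second kind it equals this plus $q$.

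For the first kind, $Z$ has $3e-1$ marks and so defines a morphism $\Gamma\to B_e$. Then $H-q$ is the pullback of the divisor $D$, taken on the minimal model of $X_e$. By (9), the right side of (13) is $\deg(\Gamma/B_e)\,\epsilon_e=0$.

The same computation applies to the fibre $\Gamma=B_d$ of $f:Y\to\P^2$ over a general point, with $Z=X_d$ and $q$ the additional section. This fibre has class $L^2$, so $2P\cdot L^2=\epsilon_d$.

For the second kind, $Z$ has $3e$ marks. If $e>0$, it is a constant family of maps up to the contracted components, and $\lambda\cdot\Gamma=0$. If $e=0$, it is unmarked and $f$ is constant on it. In both cases $3L-\sum_{s_i\subset Z}s_i\equiv0$ on $\bar Z$. So $H-q\equiv\lambda+q$, whose square is $\lambda\cdot\Gamma$, and (13) gives $P\cdot\Gamma=-\lambda\cdot\Gamma$. This proves (12).

Since $12\lambda=\Delta_0$, intersection numbers with $\lambda$ concern only rational curves. We prove in \S2, independently of the induction, that
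$$
\lambda\cdot L\cdot H=d\,\lambda\cdot s_i\cdot H\quad\text{for all }i,\qquad\lambda\cdot\Delta=\nu.\tag14
$$
Let $y$ be the common value of $\lambda\cdot s_i\cdot H$. Multiply $H=\lambda+R'+2R''+3L-\sum_is_i$ by $\lambda H$, and recall that $H$ has degree 0 on tails. This gives $2\lambda\cdot c=(3d-n)y=2y$. Therefore
$$
\lambda\cdot P\cdot s_1=\lambda\cdot P\cdot L=0.
$$

Finally, $Ls_1=0$ and $s_1^2=-\omega s_1$ give
$$
\aligned
MH&=3L^2+(L-2ds_1)\omega+MR''\\
&=3L^2+(L-2ds_1)(\lambda+R')+(2L-3ds_1)R''.
\endaligned\tag15
$$
Multiply (15) by $P$. On the left, (11) and (14) give $d\nu$. On the right, the first term gives $\frac32\epsilon_d$ and the second gives 0. The third gives $-\lambda\cdot(2L-3ds_1)\cdot R''$. Only ghosts contribute to it, and $2L-3ds_1$ has degree $-d$ on their tails. So the third term gives $d\,\lambda\cdot\Delta=d\nu$. Thus
$$
d\nu=\tfrac32\epsilon_d+d\nu,
$$
and (1) follows.

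\subheading{\S2. Rationals}

It remains to prove (2), (4) and (14). Let $X\to B$ be the one-parameter family of genus 0, through the same $3d-2$ points as $S$, and put $N=N_d^0$. Here $D$ has degree 0 on every fibre component, so $D\equiv tF$. Since $D\cdot s_i=2\psi_i$, all the $\psi_i$ equal $m:=t/2$.

Let $R$ be the sum of the $\delta$ fibre components that miss $s_1$. Contracting $R$ gives a $\P^1$-bundle, whence $\omega^2=-\delta$ and $\omega\equiv-2s_1-mF+R$. On that bundle $(s_1-s_2)^2=0$. On $X$ this says that $2m$ is the number of fibres separating $s_1$ from $s_2$:
$$
2m=\sum N_{d_1}^0N_{d_2}^0d_1d_2\binom{3d-4}{3d_1-2}.\tag16
$$
So (7) is (4), and (6) becomes $K_d^0=3N-3dm+3L\cdot R-2\delta$. The number of components of $R$ of degree $d_2$ is $N_{d_1}^0N_{d_2}^0d_1d_2\binom{3d-3}{3d_1-2}$, which gives the first line of (2).

Intersecting $D\equiv2mF$ with $L$ and with $\omega$ gives instead
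$$
L\cdot\omega=2dm-3N,\qquad\omega^2=9N-(3d+6)m.\tag17
$$
Then (6) becomes $K_d^0=12(N-m)$, the second line of (2).

\smallskip
{\it The curve of nodes.} Let $d\ge3$. The morphism $(f,\pi):X\to\P^2\times B$ is finite and birational onto a divisor of class $dL+NF$. It is an embedding near the general point of every fibre component. So its conductor is the reduced curve $W\subset X$ traced by the preimages of the nodes of the plane curves. By adjunction $W\equiv(d-3)L+NF-\omega$, and (17) gives
$$
W\cdot s_i=N-m,\qquad W\cdot L=2d(N-m).\tag18
$$

Let $\tilde W$ be the normalization of $W$. The family $X'=X\times_B\tilde W$ has two further sections $q_1,q_2$, the two preimages of the node, and each maps birationally onto $W$.

These sections meet only at the cusps, once at each and transversally. Indeed, near a cusp the pairs $(q_1,q_2)$ are defined by
$$
\frac{f(z_1,u)-f(z_2,u)}{z_1-z_2}=0.
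$$
Setting $z_1=z_2$ gives the reduced point $f_z=0$. So the pairs form a smooth curve with local coordinate $z_1-z_2$.

Now mark $q_1$ and $q_2$, stabilize, and glue them together. This defines $\gamma:\tilde W\to S$, of degree 2 onto $\Delta_0$. By (B) the divisor $\Delta_0$ is reduced, so
$$
\gamma_*[\tilde W]=24\lambda.
$$

For the first identity in (14), we may take $i=1$, and we must show that $MH=0$ on the family over $\tilde W$. Use the first line of (15). By (A), the only tails of the second kind over $\Delta_0$ belong to ghosts. On these $M$ has degree 0, so $MR''$ contributes nothing.

On the normalization of the glued family, the dualizing sheaf acquires poles along $q_1+q_2$. Hence $L\cdot\omega$ becomes $L\cdot(\omega+q_1+q_2)$, computed on $X'$. Likewise $s_1\cdot\omega$ becomes $s_1\cdot(\omega+q_1+q_2)$ on $X'$. This is because stabilizing raises $\psi_1$ by the intersection number of $s_1$ with each $q_j$, and the two never meet $s_1$ at the same point. So the number we want is
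$$
\big(3L^2+(L-2ds_1)\omega\big)_{X'}+2(L-2ds_1)\cdot W.
$$
The first term is $M\cdot D$ on $X'$, which vanishes since $D$ is pulled back from the base. The second vanishes by (18).

For the second identity in (14), note that $\gamma$ gives a ghost exactly where $q_1$ meets $q_2$, with smoothing parameter $z_1-z_2$. Therefore
$$
24\,\lambda\cdot\Delta=K_d^0=12(N-m).
$$

On the other hand, $q_1$ meets $s_1$ exactly where $\gamma$ gives one of the $\nu$ cycles with $s_1\in R_0$ and with $q_1$ on $R_0$. Each such cycle arises twice in this way, once from each of its nodes. By (B), $\gamma$ identifies $\tilde W$ locally with the smooth branch of $\Delta_0$ on which that node persists. The smoothing parameter of the other node is a coordinate on this branch, so $q_1$ meets $s_1$ transversally. Hence $2\nu=W\cdot s_1=N-m$, and $\lambda\cdot\Delta=\nu$. This proves (14) and completes the proof of the Theorem.

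\smallskip
{\it General hyperplanes.} Let $\hat g_d^g$ be the geometric genus of the section of $V_d^g$ by $n=3d+g-2$ arbitrary general hyperplanes, where $g\le1$ and $d\ge3$. It was distinguished from $g_d^g$ in [P2, \S3] and [V1, \S3.1]. It satisfies
$$
2\hat g_d^g-2=2g_d^g-2+nN_d^g-\sum_i\psi_i,\tag19
$$
where $\sum_i\psi_i$ is given by (8) for $g=1$, and equals $nm$, with $m$ as in (16), for $g=0$.

To see this, let $U$ be the smooth variety of unmarked stable maps that are birational onto their images, with at most one node and no contracted component. The point conditions cut out a complete curve in $U$, namely the image of $B$. Therefore general hyperplanes also cut out a complete curve in $U$, and $K_U$ has the same degree on the two curves. The second is smooth by Bertini, with normal bundle of degree $nN_d^g$. By (B), $B$ is immersed in $U$ with normal bundle $\bigoplus_iN_f|_{s_i}$, of degree $\sum_i\psi_i$. Adjunction gives (19).

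For quartics we obtain $K_4^0=2304$, $g_4^0=725$, $\hat g_4^0=1685$, and $N_4^1=225$, $K_4^1=840$, $g_4^1=266$, $\hat g_4^1=486$. The values $725$, $1685$ and $486$ agree with those listed in [P2] and [V1].

\subheading{References}

\roster
\item"{[DH]}" S. Diaz, J. Harris: `Geometry of the Severi variety'. Trans. AMS {\bf 309} (1988), 1--34.
\item"{[DZ]}" B. Dubrovin, Y. Zhang: `Frobenius manifolds and Virasoro constraints'. Selecta Math. {\bf 5} (1999), 423--466.
\item"{[EHX]}" T. Eguchi, K. Hori, C.-S. Xiong: `Quantum cohomology and Virasoro algebra'. Phys. Lett. B {\bf 402} (1997), 71--80.
\item"{[G]}" E. Getzler: `Intersection theory on $\overline{\Cal M}_{1,4}$ and elliptic Gromov--Witten invariants'. J. AMS {\bf 10} (1997), 973--998.
\item"{[L]}" X. Liu: `Elliptic Gromov--Witten invariants and Virasoro conjecture'. Comm. Math. Phys. {\bf 216} (2001), 705--728.
\item"{[LW]}" X. Liu, C. Wang: `An AI-generated proof of Virasoro conjecture for Gromov--Witten invariants'. arXiv:2612.22837.
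\item"{[P1]}" R. Pandharipande: `Intersections of $\Bbb Q$-divisors on Kontsevich's moduli space $\overline M_{0,n}(\P^r,d)$ and enumerative geometry'. alg-geom/9504004.
\item"{[P2]}" R. Pandharipande: `The canonical class of $\overline M_{0,n}(\P^r,d)$ and enumerative geometry'. alg-geom/9509004.
\item"{[P3]}" R. Pandharipande: `A geometric construction of Getzler's relation'. alg-geom/9705016.
\item"{[R]}" Z. Ran: `Bend, break and count II: elliptics, cuspidals, linear genera'. alg-geom/9708013.
\item"{[V1]}" R. Vakil: `Enumerative geometry of plane curves of low genus'. math/9803007.
\item"{[V2]}" R. Vakil: `The enumerative geometry of rational and elliptic curves in projective space'. J. reine angew. Math. {\bf 529} (2000), 101--153.
\endroster

\enddocument
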